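\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{theorem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\Syn}{\mathrm{Syn}}
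\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\supp}{supp}

\title{Thick tensor ideals of prismatic crystals and $F$-gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the thick tensor ideals of perfect prismatic crystals and of perfect prismatic $F$-gauges on a regular $p$-adic formal scheme of finite type over the Witt vectors of a perfect field. For a connected base, the Balmer spectrum of $F$-gauges consists of two copies of the special fiber, an \'etale point (in mixed characteristic), and a single point of characteristic $0$. For the ring of integers of a $p$-adic field, it is a chain of four points. The classification rests on a nilpotence theorem: a morphism of $F$-gauges is tensor nilpotent as soon as its crystalline fibers and its mod $p$ \'etale, de Rham, and Hodge fibers vanish. We obtain the same results for $F$-gauges on flat local complete intersections which have connected generic fiber and embed in a regular formal scheme. There is no restriction on $p$, on ramification, or on weights.
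\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Prismatic $F$-gauges, introduced by Drinfeld \cite{drinfeld} and Bhatt--Lurie (see \cite{bhatt}), are the coefficient objects of integral $p$-adic Hodge theory. They carry the \'etale, crystalline, de Rham, and Hodge cohomology of a smooth proper family together with the comparisons among them. In this paper, we determine when one perfect $F$-gauge can be built from another using cones, direct summands, and tensor products with arbitrary objects. Equivalently, we compute the Balmer spectrum of the category $\Perf(X^{\Syn})$ of perfect $F$-gauges on a formal scheme $X$. We do the same for the category $\Perf(X^\Delta)$ of perfect prismatic crystals.

We first recall the context of the problem, then describe the answers and the method.

\subsection{Thick subcategory theorems}

The thick tensor ideals of a rigid tensor triangulated category are governed by a topological space, its \emph{spectrum} in the sense of Balmer \cite{balmer}. The basic examples are due to Hopkins--Smith \cite{hopkins-smith} for finite spectra, and to Hopkins, Neeman, and Thomason for perfect complexes on a scheme \cite{thomason}. In both cases the classification follows from a nilpotence theorem. Hall \cite{hall} treated tame algebraic stacks, and Mathew \cite{mathew} treated certain ring spectra by descent along a flat cover. For dualizable $K(n)$-local spectra, Barthel--Heard--Naumann \cite{bhn} reduced the problem to finding the invariant prime ideals of the Lubin-Tate ring; see \cite{ma} for its recent solution. On the motivic side, spectra are known for filtered modules \cite{gallauer} and for some categories of Artin-Tate motives \cite{balmer-gallauer}.

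To our knowledge, the problem has remained open for prismatic $F$-gauges even over $\Zp$. The stacks involved are formal, and their presentations are not of finite type, so the results for algebraic stacks do not apply. The closest earlier results concern the possible supports of individual objects. Drinfeld \cite{drinfeld} determined the divisors on the prismatization of $\Zp$. A Frobenius structure is known to force local freeness after inverting $p$ in various settings; see \cite[\S 4]{bms}, \cite[\S 6]{bhatt}, and \cite{guo-li}. We reprove the form of this fact that we need.

\subsection{The spectrum of \texorpdfstring{$F$}{F}-gauges}

Let $X$ be a connected regular $p$-adic formal scheme, separated and topologically of finite type over $W(k)$ for a perfect field $k$. For example, $X$ may be smooth over $k$, or semistable over the ring of integers of a $p$-adic field. Write $|X|$ for the space underlying the special fiber. We show (Theorem~\ref{T:gauges}) that the spectrum of $\Perf(X^{\Syn})$ is
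\[
\{\xi_{\crys}\} \sqcup \{\xi_{\et}\} \sqcup (|X| \times \{\dR\}) \sqcup (|X| \times \{\Hdg\}),
\]
with $\xi_{\et}$ omitted if $p=0$ on $X$. The specializations are generated by those within each copy of $|X|$ and by
\[
\xi_{\crys} \rightsquigarrow \xi_{\et} \rightsquigarrow (x,\dR) \rightsquigarrow (x,\Hdg).
\]
These points are the kernels of the rational crystalline realization, the mod $p$ \'etale realization, and the de Rham and Hodge fibers at $x$. The same functors detect tensor nilpotence (Theorem~\ref{T:nilpotence}). One consequence is that after inverting $p$, every nonzero exact tensor functor on $F$-gauges is conservative (Corollary~\ref{C:conservative}). These statements also hold when $X$ is a flat local complete intersection with connected generic fiber, embedded in a regular formal scheme.

Without Frobenius the spectrum is much larger. It contains one copy of the Zariski topology of the generic fiber of $X$ for each Frobenius pullback of the Hodge-Tate divisor (Theorem~\ref{T:crystals}).

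\subsection{Outline}

After fixing flat covers in \S\ref{sec:stacks}, we bound the cohomological dimension of the prismatic stacks and deduce that nilpotence can be tested at the prime ideals of a cover (\S\ref{sec:descent}). Most of these primes are not points of the formal stack, and the main task is to decide which of them can be distinguished by a perfect complex.

In the regular case (\S\ref{sec:regular}), we show that off the Frobenius pullbacks of the Hodge-Tate divisor, a point of the cover can be moved through a Zariski dense subset of its stratum without changing its image in the stack. In characteristic $p$ we do this by translating toric coordinates by $p$-adic powers of an element $\epsilon$ of infinite order. This way of excluding invariant ideals comes from Kedlaya--Liu \cite[\S 8.8]{kedlaya-liu}. In the singular case (\S\ref{sec:lci}) the cover is not noetherian, and we use instead the \'etale realization and a form of Dwork's Frobenius contraction.

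\section{Prismatic stacks and their covers} \label{sec:stacks}

We begin by recalling the definitions and constructing the covers on which we will calculate.

\setcounter{theorem}{0}
\begin{hypothesis}
Throughout, let $k$ be a perfect field of characteristic $p$, put $W = W(k)$, and let $C$ be a completed algebraic closure of $W[1/p]$, with valuation $v$ satisfying $v(p)=1$. Let $X$ be a connected, quasicompact, separated $p$-adic formal scheme, topologically of finite type over $W$, with rigid generic fiber $X_\eta$. We assume one of the following conditions.
\begin{enumerate}
\item[(R)] The formal scheme $X$ is regular. It is then either flat over $W$ or killed by $p$.
\item[(L)] The formal scheme $X$ is a flat local complete intersection over $W$, the space $X_\eta$ is connected, and $X$ is a closed formal subscheme of some $Y$ satisfying (R).
\end{enumerate}
\end{hypothesis}

\begin{convention}
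Tensor products and pullbacks of complexes are derived. For a perfect complex $M$ over a ring $A$ and $s \in \Spec A$, put
\[
d_M(s) = \sum_i \dim_{\kappa(s)} H^i(M \otimes_A \kappa(s)).
\]
This function is constructible and upper semicontinuous. We use the same notation when $s$ is a homomorphism from $A$ to a domain. If $A$ is a $\delta$-ring and $s: A \to D$ is a ring map, we write $\tilde{s}: A \to W(D)$ for the $\delta$-map lifting $s$; its ghost components are the maps $s \circ \varphi^n$.
\end{convention}

\subsection{Crystals and \texorpdfstring{$F$}{F}-gauges} \label{subsec:review}

We use the following facts from \cite{bl2} and \cite[\S\S 5--6]{bhatt}; see also \cite{gardner-madapusi} for (d).

\begin{enumerate}
\item[(a)]
For $D$ a ring in which $p$ is nilpotent, a $D$-point of the \emph{prismatization} $X^\Delta$ is a Cartier-Witt divisor $I \to W(D)$ together with a map $\Spec(W(D)/I) \to X$, the quotient being derived. The stack $X^\Delta$ has a Frobenius endomorphism $\varphi$ and an invertible ideal sheaf $I$, whose zero locus $X^{\HT}$ maps to $X$. A bounded prism $(A,I)$ over $X$ defines a $\varphi$-equivariant map $\Spf A \to X^\Delta$, which takes $s$ to the base change of $(I \to A,\ \Spf A/I \to X)$ along $\tilde{s}$. A \emph{perfect crystal} is an object $M$ of $\Perf(X^\Delta)$, and we write $M(A)$ for its pullback to $A$.

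\item[(b)]
The \emph{filtered prismatization} $X^{\calN}$ is a stack over $X^\Delta$ carrying a line bundle with a section $t$. There are disjoint open immersions $j_{\dR}, j_{\HT}: X^\Delta \to X^{\calN}$, the first with image $\{t \neq 0\}$. A \emph{perfect $F$-gauge} is an object $M \in \Perf(X^{\calN})$ with an isomorphism $j_{\dR}^* M \cong j_{\HT}^* M$. We write $\underline{M}$ for this common restriction. There is a fiber sequence
\[
R\Gamma(X^{\Syn}, M) \to R\Gamma(X^{\calN}, M) \to R\Gamma(X^\Delta, \underline{M}).
\]

\item[(c)]
Both constructions take quasisyntomic covers to flat covers and commute with Tor-independent fiber products. For $S$ quasiregular semiperfectoid, $S^\Delta = \Spf \Delta_S$ and $S^{\calN} = \Spf(\Rees(S))/\Gm$, where $\Rees(S) = \bigoplus_{i \in \ZZ} \calN^i \Delta_S \cdot t^{-i}$ is the Rees algebra of the Nygaard filtration. The quotient $\Rees(S)/t = \gr^\bullet_{\calN} \Delta_S$ lies in degrees $\geq 0$ and equals $S$ in degree $0$.

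\item[(d)]
A bounded prism $(A,(E))$ over $X$ functorially defines a map
\[
\Spf(A[u,t]/(ut-E))/\Gm \to X^{\calN} \qquad (\deg u = 1,\ \deg t = -1),
\]
which is an isomorphism if the prism is perfect and $X = \Spf A/E$. The preimages of $j_{\HT}$ and $j_{\dR}$ are $\{u \neq 0\}$ and $\{t \neq 0\}$. The pullback of an $F$-gauge $M$ restricts on these to $\underline{M}(A)$ and $\varphi^* \underline{M}(A)$, respectively.
\end{enumerate}

All formal spectra here are $(p,I)$-adic. The graded rings in (c) and (d) have complete graded pieces, so perfect complexes on the quotient stacks are the same as graded perfect complexes over the rings themselves. In particular, for an $F$-gauge $M$ we have $\varphi^* \underline{M}(A)[1/E] \cong \underline{M}(A)[1/E]$.

\begin{defn} \label{D:fibers}
For $x \in |X|$, let $k_x$ be the perfect closure of its residue field, so that $W(k_x)$ is a prism over $X$. For a classical point $y$ of $X_\eta$, choose an $\calO_C$-point above it, so that $\Ainf = W(\calO_{C^\flat})$ is a prism over $X$. For a perfect crystal $M$, put
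\begin{align*}
\omega^{\crys}_x(M) &= M(W(k_x))[1/p] \quad (x \text{ closed}), &
\omega^{\dR}_x(M) &= M(W(k_x)) \otimes k_x, \\
\omega_{y,n}(M) &= M(\Ainf) \otimes_{\theta \circ \varphi^{-n}} C \quad (n \geq 0), &
\omega^{\et}_y(M) &= M(\Ainf) \otimes C^\flat.
\end{align*}
These are the \emph{fiber functors} on $\Perf(X^\Delta)$.

The \emph{fiber functors} on $\Perf(X^{\Syn})$ are $\omega_x^{\crys}, \omega_x^{\dR}, \omega_y^{\et}$ applied to $\underline{M}$, together with the functors $\omega_x^{\Hdg}$ given by pulling back to $W(k_x)[u,t]/(ut-p)$ and setting $u=t=0$. The \emph{dimension} of a fiber is the total dimension of its cohomology.
\end{defn}

\subsection{Charts}

\begin{defn}
Under (R), a \emph{chart} consists of a connected affine open $\Spf R \subseteq X$ and a presentation $R = P/(E)$ as follows. The ring $P$ is $p$-completely \'etale over $W\langle T_1^{\pm}, \dots, T_r^{\pm} \rangle$ and carries the Frobenius lift with $\varphi(T_i) = T_i^p$, and $\delta(E)$ is a unit in $R$. Let $\gS$ be the $(p,E)$-adic completion of $P$.

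Then $(\gS,(E))$ is a bounded prism over $X$, the rings $\gS$ and $\gS/p$ are regular domains, and $\varphi: \gS \to \gS$ is finite free. The ring $\gS[u,t]/(ut-E)$ is also a regular domain, as it becomes $\gS[t^{\pm}]$ on inverting $t$ and $R[u]$ modulo $t$. From $\varphi^n(E) = \varphi^{n-1}(E)^p + p\,\varphi^{n-1}(\delta(E))$ we get by induction that $\varphi^n(E)$ is $p$ times a unit modulo $E$ for $n>0$. Hence
\begin{equation} \label{eq:coprime}
p \in (\varphi^m(E), \varphi^n(E)) \qquad (m \neq n).
\end{equation}
\end{defn}

\begin{lemma}
Under (R), the charts cover $X$. For each chart, the maps
\[
\Spf \gS \to (\Spf R)^\Delta, \qquad \Spf(\gS[u,t]/(ut-E))/\Gm \to (\Spf R)^{\calN}
\]
are affine and faithfully flat.
\end{lemma}
\begin{proof}
Near a closed point $x$, embed $X$ with positive codimension in a smooth formal $W$-scheme. By regularity, its ideal is generated near $x$ by elements $f_1,\dots,f_c$ which are linearly independent in $\mathfrak{m}_x/\mathfrak{m}_x^2$. After a linear substitution, $p, f_1,\dots,f_{c-1}$ are also independent. Thus $f_1, \dots, f_{c-1}$ cut out a smooth formal scheme $\Spf P$ near $x$, in which $X$ is defined by $E = f_c \notin \mathfrak{m}_x^2$.

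Looking at the constant and linear terms of $E$, we find a lift $z: P \to W(k_x)$ of $x$ with $v(z(E)) = 1$. Choose \'etale coordinates $T_i$ which are units at $x$, and modify them by elements of $pP$ so that each $z(T_i)$ is a Teichm\"uller element modulo $p^2$. The $\delta$-lift of $x$ then agrees with $z$ modulo $p^2$, so $\delta(E)$ is a unit at $x$. Shrinking gives a chart.

The completed perfection $\gS_\infty$ of $\gS$ is faithfully flat over $\gS$. The perfectoid ring $R_\infty = \gS_\infty/E$ is obtained from $R$ by adjoining $p$-power roots of the $T_i$, so it is a quasisyntomic cover. Hence $R_\infty^\Delta$ and $R_\infty^{\calN}$ are flat covers of both the sources and the targets of our maps, which are therefore faithfully flat. The \v{C}ech nerve of $R \to R_\infty$ consists of quasiregular semiperfectoid rings. By \S\ref{subsec:review}(c) the targets thus have affine diagonal, so the maps are affine.
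\end{proof}

\begin{defn} \label{D:cover}
We fix \emph{covering rings} $A$ and $B$, giving affine faithfully flat maps $\Spf A \to X^\Delta$ and $\Spf B \to X^{\calN}$. Under (R), choose a finite covering by charts and put
\[
A = \prod_j \gS_j, \qquad B = \prod_j \gS_j[u,t]/(ut-E_j).
\]
Under (L), choose a finite covering of $Y$ by charts, define $S$ by $\Spf S = X \times_Y \Spf \prod_j R_{j,\infty}$, and put $A = \Delta_S$ and $B = \Rees(S)$. The ring $S$ is quasiregular semiperfectoid and $p$-torsion-free. Note that $X^\Delta \to Y^\Delta$ and $X^{\calN} \to Y^{\calN}$ are affine, since by \S\ref{subsec:review}(c) they become so on a flat cover.

For a crystal or an $F$-gauge $M$, we write $d_M$ for the resulting function on $\Spec A$ or $\Spec B$, respectively.
\end{defn}

\section{Descent of nilpotence} \label{sec:descent}

We next show that tensor nilpotence can be tested on the covering rings.

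\subsection{Cohomological dimension}

Let $\calT \subset X^{\calN}$ be the locus $t=0$. By \S\ref{subsec:review}(c) and descent, it maps to $X$.

\begin{lemma} \label{L:weights}
Any $M \in \Perf(\calT)$ has a functorial finite filtration whose graded pieces are the pullbacks of complexes $H_w(M) \in \Perf(X)$, placed in graded degree $w \in \ZZ$. On a quasiregular semiperfectoid ring $S$ over $X$, we have $\bigoplus_w H_w(M)(S) = M(S) \otimes_{\gr^\bullet_{\calN} \Delta_S} S$.
\end{lemma}
\begin{proof}
Put $G = \gr^\bullet_{\calN} \Delta_S$. Since $G$ lies in degrees $\geq 0$ and $G_0 = S$, the graded perfect complexes over $G$ have a semiorthogonal decomposition into copies of $\Perf(S)$, indexed by the degree $w$ of the generators. The components of an object are the graded pieces of its base change to $S$. The resulting filtration commutes with base change in $S$, so it descends to $X$. It is finite because $X$ is quasicompact.
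\end{proof}

By a \emph{torsion sheaf} on $X^\Delta$ or $X^{\calN}$, we mean a quasicoherent sheaf killed by a power of $(p,I)$. Its cohomology is computed by the \v{C}ech complex of the cover, and so commutes with filtered unions.

\begin{lemma} \label{L:union}
Under (R), every torsion sheaf $\calG$ is the filtered union of its coherent subsheaves, and every coherent torsion sheaf is a perfect complex.
\end{lemma}
\begin{proof}
Let $\pi$ be the cover, so that $\calG \subseteq \pi_* \pi^* \calG$. For $N$ a finitely generated submodule of $\pi^* \calG$, the pullback of $\calG \cap \pi_* N$ is contained in $N$. These subsheaves are thus coherent, and they exhaust $\calG$. The second claim holds because $\pi$ is flat and the covering rings are regular.
\end{proof}

\begin{prop} \label{P:cd}
There is an integer $c$ such that every torsion sheaf on $X^\Delta$ or $X^{\calN}$ has vanishing cohomology in degrees $>c$.
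\end{prop}
\begin{proof}
Under (L), we push forward along the affine maps of Definition~\ref{D:cover}. We may thus assume (R).

Consider a chart. By \cite[\S 4.7, Remark~5.5.8]{bl1}, $\gr^j_{\calN} \Delta_R$ is the fiber of a map $\Fil_j \to \Fil_{j-1}$, where $\Fil_j$ has a finite filtration with graded pieces the $p$-completions of $(\bigwedge^i L_{R/\Zp})[-i]$ for $0 \leq i \leq j$. The completed cotangent complex is $[R \to R^r]$ in degrees $-1,0$, so each of these pieces lies in degrees $\leq r$. Hence $\gr^j_{\calN} \Delta_R$ lies in degrees $\leq r+1$ for all $j$.

Let $\calG$ be a coherent sheaf on $X^{\calN}$ killed by $p$ and $t$. It is perfect on $\calT$ because $R[u]$ is regular, and each $H_w(\calG)$ lies in degrees $\leq 0$. By Lemma~\ref{L:weights}, the cohomology of $\calG$ over the chart is filtered by the complexes $H_w(\calG)(R) \otimes_R \gr_{\calN}^{-w} \Delta_R$, and so lies in degrees $\leq r+1$. The same bound applies to intersections of charts. We get a bound $c_0$ on $X^{\calN}$ which is independent of $\calG$. By Lemma~\ref{L:union} and d\'evissage, this bound holds for all torsion sheaves in which every section is killed by a power of $t$.

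The maps $j_{\HT}$ and $j_{\dR}$ are affine. For $\calG$ a torsion sheaf on $X^\Delta$, the sheaf $j_{\HT *} \calG$ is killed by a power of $t = E/u$, so the bound $c_0$ holds on $X^\Delta$. Finally, for any torsion sheaf $\calG$ on $X^{\calN}$, the kernel and cokernel of $\calG \to j_{\dR *} j_{\dR}^* \calG$ consist of $t$-power torsion. We may thus take $c = c_0+1$.
\end{proof}

\subsection{Nilpotence on a cover}

The following passage from finite cohomological dimension to nilpotence is a standard use of the descent filtration; compare \cite{mathew}.

\begin{prop} \label{P:cover nilpotence}
Let $f: N \to N'$ be a morphism and $M$ an object of $\Perf(X^\Delta)$ or $\Perf(X^{\Syn})$. Suppose that $f \otimes \kappa(s) = 0$ for every prime $s$ of the covering ring with $d_M(s) > 0$. Then $f^{\otimes n} \otimes M = 0$ for some $n>0$.
\end{prop}
\begin{proof}
By duality we may assume that $N = \calO$. By Thomason's nilpotence theorem with parameters \cite[Theorem~3.8]{thomason}, which holds over any commutative ring, some $f^{\otimes a} \otimes M$ vanishes over the covering ring. Put $Q_j = N'^{\otimes aj} \otimes M \otimes M^\vee$. The maps $Q_j \to Q_{j+1}$ induced by $f^{\otimes a}$ vanish on the cover. The image of $\mathrm{id}_M \in H^0(Q_0)$ in $H^0(Q_j)$ is $f^{\otimes aj} \otimes M$.

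Let $\calX$ be $X^\Delta$ or $X^{\calN}$, and let $Q_{j,m}$ be the derived reduction of $Q_j$ modulo $(p^m, I^m)$. The maps $Q_{j,m} \to Q_{j+1,m}$ induce zero on cohomology sheaves. By Proposition~\ref{P:cd}, the hypercohomology spectral sequence occupies at most $c+1$ columns. So any composite of $c+1$ of these maps induces zero on $H^*(\calX, Q_{\bullet,m})$. By the exact sequence
\[
0 \to R^1\varprojlim_m H^{i-1}(\calX, Q_{j,m}) \to H^i(\calX, Q_j) \to \varprojlim_m H^i(\calX, Q_{j,m}) \to 0,
\]
any composite of $2(c+1)$ maps induces zero on $H^*(\calX, Q_\bullet)$. This proves the claim for crystals. For $F$-gauges, we apply this conclusion to both $Q_\bullet$ and $\underline{Q}_\bullet$. By the fiber sequence in \S\ref{subsec:review}(b), any composite of $4(c+1)$ maps then induces zero on $H^*(X^{\Syn}, Q_\bullet)$.
\end{proof}

\section{Fibers over a regular base} \label{sec:regular}

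We now compute the functions $d_M$ in terms of the fiber functors.

\setcounter{theorem}{0}
\begin{hypothesis}
Throughout \S\ref{sec:regular}, assume (R) and fix a chart. Put
\[
V_n = V(\varphi^n(E)) \subseteq \Spec \gS[1/p], \qquad U = \Spec \gS[1/p] \setminus \bigcup_{n \geq 0} V_n.
\]
The $V_n$ are disjoint by \eqref{eq:coprime}, and are empty if $pR=0$.
\end{hypothesis}

The ring $\gS[1/p]$ is Jacobson. Its closed points correspond to continuous maps $\gS \to \calO_L$ with $L$ finite over $W[1/p]$. These are the classical points of the rigid generic fiber of $\Spf \gS$, and the completed local rings agree \cite[Lemma~7.1.9]{dejong}. If $pR \neq 0$, then $(\gS/p)[1/E]$ is an affinoid algebra over $k((E))$.

\subsection{Crystals}

Let $M$ be a perfect crystal.

\begin{lemma} \label{L:ghost}
Let $D$ be a $p$-torsion-free ring. Any sequence with $g_n \in p^{n+1} D$ is the sequence of ghost components of a Witt vector with all coordinates in $pD$.
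\end{lemma}
\begin{proof}
Solve $p^n w_n = g_n - \sum_{i<n} p^i w_i^{p^{n-i}}$ by induction, using $i + p^{n-i} \geq n+1$.
\end{proof}

\begin{lemma} \label{L:char 0}
The function $d_M$ is constant on $U$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the proper closed subset of $\Spec \gS[1/p]$ where $d_M$ exceeds its generic value. Suppose that $\Sigma$ contains a point of $U$, and let $Z$ be the closure of that point.

We first find a closed point in $Z \cap U$. Choose any closed point $s$ of $Z$, and suppose that $s \in V_n$. By \eqref{eq:coprime}, $v(s(\varphi^m(E))) \leq 1$ for $m \neq n$, and this persists at all classical points congruent to $s$ modulo $p^2$. Since $\varphi^n(E)$ is not a zero-divisor in the completed local ring of $Z$ at $s$, some such point of $Z$ lies outside $V_n$.

So let $s: \gS \to \calO_L$ be a closed point of $\Sigma \cap U$, with residue field $L$. The elements $e_n = s(\varphi^n(E))$ are nonzero and topologically nilpotent, and $e_{n+1} - e_n^p \in p \calO_L^\times$. Hence $v(e_n) = 1$ for large $n$, and there is an integer $b$ with $b \geq v(e_n) + 1$ for all $n$.

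Let $s': \gS \to \calO_L$ be congruent to $s$ modulo $p^b$. For $a \in \gS$, the Witt coordinates of $\tilde{s}(a)$ and $\tilde{s}'(a)$ agree modulo $p^b$, so their $n$-th ghost components agree modulo $p^{b+n}$. By Lemma~\ref{L:ghost},
\[
\tilde{s}'(a) - \tilde{s}(a) \in \tilde{s}(E) \cdot W(p\calO_L).
\]
Thus $\tilde{s}'(E)$ is a unit multiple of the non-zero-divisor $\tilde{s}(E)$, and the two maps $R \to W(\calO_L)/\tilde{s}(E)$ coincide. By \S\ref{subsec:review}(a), $s$ and $s'$ have isomorphic images in $X^\Delta(\calO_L)$. Hence $s' \in \Sigma$.

By \'etaleness, there is a Taylor expansion $\gS \to \calO_L \llbracket z_1,\dots,z_r \rrbracket$ lifting $s$ with $T_i \mapsto s(T_i) + z_i$. It identifies the completed local ring of $\gS[1/p]$ at $s$ with $L\llbracket z_1, \dots, z_r \rrbracket$, so it is injective. The expansion of any element vanishing on $\Sigma$ vanishes on $(p^b \calO_L)^r$, and is therefore zero. This contradicts the properness of $\Sigma$.
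\end{proof}

\begin{lemma} \label{L:char p}
The function $d_M$ is constant on $\Spec (\gS/p)[1/E]$.
\end{lemma}
\begin{proof}
Suppose that the proper closed subset $\Sigma$ where $d_M$ exceeds its generic value is nonempty. A closed point of $\Sigma$ gives a continuous map $s: \gS/p \to \calO_F$ with $s(E) \neq 0$, for some complete algebraically closed field $F$. Then $W(\calO_F)/\tilde{s}(E)$ is the ring of integers of an untilt of $F$ of characteristic $0$. Let $\theta$ be the quotient map, and let $\epsilon \in \calO_F$ correspond to a compatible system of primitive $p$-power roots of unity.

Let $\tau: \gS/p \to \calO_F \llbracket z_1,\dots,z_r \rrbracket$ be the lift of $s$ with $T_i \mapsto s(T_i)(1+z_i)$. For $a \in \Zp^r$, let $s_a$ be its specialization at $z_i = \epsilon^{a_i} - 1$. The maps $\theta \circ \tilde{s}_a$ and $\theta \circ \tilde{s}$ agree on $W$, on the $T_i$, and modulo the maximal ideal, so they are equal by \'etaleness. Thus $\tilde{s}_a$ and $\tilde{s}$ are maps from $\gS$ to the same prism over $X$, and so $s_a \in \Sigma$.

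If $g \in \gS/p$ vanishes on $\Sigma$, then $\tau(g)$ vanishes on a product of $r$ sets each accumulating at $0$. Hence $\tau(g) = 0$. For $q$ a power of $p$, write $g = \sum_\alpha g_\alpha^q T^\alpha$ with $0 \leq \alpha_i < q$. Reducing $\tau(g)$ modulo $(z_1^q,\dots,z_r^q)$, we find $s(g_\alpha) = 0$ for all $\alpha$. So $g \in \bigcap_q (\ker s)^q = 0$, a contradiction.
\end{proof}

\begin{lemma} \label{L:divisors}
On $V_n$, the function $d_M$ is the pullback along $\varphi^n: V_n \to \Spec R[1/p]$ of an upper semicontinuous function whose value at a classical point $y$ is $\dim \omega_{y,n}(M)$.
\end{lemma}
\begin{proof}
Represent a closed point of $V_n$ over $y$ by a map $s: \gS \to \calO_C$ with $s \circ \varphi^n = y$. Choose $t_i \in \calO_{C^\flat}$ with $\theta([t_i^{1/p^n}]) = s(T_i)$. Then $y$ lifts to a map of prisms $\lambda: \gS \to \Ainf$ with $T_i \mapsto [t_i]$, and $\theta \circ \varphi^{-n} \circ \lambda = s$ by \'etaleness. Hence $d_M(s) = \dim \omega_{y,n}(M)$.

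The map $V_n \to \Spec R[1/p]$ is a finite surjection of Jacobson schemes. Each closed set $V_n \cap \{d_M \geq j\}$ thus has closed image. It equals the preimage of that image, because the two sets have the same closed points.
\end{proof}

\begin{cor} \label{C:crystal fibers}
The dimensions of $\omega^{\crys}_x(M)$ and $\omega^{\et}_y(M)$ are independent of $x$ and $y$. They are the values of $d_M$ on $U$ and on $\Spec (\gS/p)[1/E]$, respectively. At $x \in V(p,E)$, we have $d_M(x) = \dim \omega^{\dR}_x(M)$.
\end{cor}
\begin{proof}
For $x$ in the chart, the $\delta$-lift $\gS \to W(k_x)$ is a map of prisms over $X$. It takes the closed point to $x$ and the generic point into $U$. For $y$ in the generic fiber of the chart, the map $\lambda$ from the previous proof takes $\Spec C^\flat$ into $\Spec (\gS/p)[1/E]$. Now apply Lemmas~\ref{L:char 0} and~\ref{L:char p} to each chart, and use that $X$ is connected.
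\end{proof}

\subsection{\texorpdfstring{$F$}{F}-gauges}

Let $M$ be a perfect $F$-gauge, and write $B$ for the factor $\gS[u,t]/(ut-E)$ of the covering ring.

\begin{prop} \label{P:rational}
The function $d_M$ is constant on $\Spec B[1/p]$, with value $d = \dim \omega^{\crys}_x(M)$.
\end{prop}
\begin{proof}
Consider first $d_{\underline{M}}$ on $\Spec \gS[1/p]$. By Corollary~\ref{C:crystal fibers}, the closed set $\Sigma = \{d_{\underline{M}} > d\}$ lies in finitely many of the $V_n$. If it is nonempty, take $s \in \Sigma \cap V_n$ with $n$ maximal, and choose $s' \in V_{n+1}$ mapping to $s$ under $\varphi$. Since $E$ does not vanish at $s'$, we have $d_{\underline{M}}(s') = d_{\varphi^* \underline{M}}(s') = d_{\underline{M}}(s)$, contradicting maximality. So $\Sigma$ is empty. By \S\ref{subsec:review}(d), this proves the claim wherever $u \neq 0$ or $t \neq 0$.

The remaining locus $u=t=0$ is $\Spec R[1/p]$, and it suffices to treat a closed point $R \to \calO_L$. Pull back $M$ to $\calO_C^{\calN}$, set $t=0$, and invert $p$. We get a graded perfect complex $K$ over $C[u]$ with a semilinear action of the absolute Galois group $G_L$. Here $C u \cong C(1)$, since $\gr^1_{\calN} \Delta_{\calO_C} \cong \ker(\theta)/\ker(\theta)^2$. By Lemma~\ref{L:weights} for $\calO_L$, we have $H^*(K/u) = H \otimes_L C$ for an $L$-vector space $H$ with trivial action. We must show that $\dim H = d$.

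The spectral sequence of the $u$-adic filtration on $K$ starts from $H \otimes_L C[u]$. It converges, as the filtration is finite in each graded degree. Its differentials are $C[u]$-linear and $G_L$-equivariant, so a first nonzero differential would give a nonzero equivariant map $H \to H \otimes_L C(j)$ with $j>0$. This is impossible because $C(j)^{G_L} = 0$ \cite{tate}. Hence $H^*(K)$ is free of rank $\dim H$ over $C[u]$. The map $\calO_C^{\calN} \to X^{\calN}$ factors through the chart, so this rank is $d$ by the first paragraph.
\end{proof}

\begin{cor} \label{C:gauge fibers}
The dimensions of $\omega_x^{\crys}(M)$ and $\omega_y^{\et}(M)$ are independent of $x$ and $y$. For each $s \in \Spec B$, there is a fiber functor $\omega$ on $\Perf(X^{\Syn})$ with $d_M(s) = \dim \omega(M)$ for all $M$.
\end{cor}
\begin{proof}
The first claim is part of Corollary~\ref{C:crystal fibers}. If $p \neq 0$ at $s$, take $\omega^{\crys}$. If $p=0$ and $E \neq 0$, then $u \neq 0$ and we take $\omega^{\et}$. Otherwise $s$ lies over some $x \in |X|$, and we apply the functoriality in \S\ref{subsec:review}(d) to $\gS \to W(k_x)$. This shows that we may take $\omega_x^{\Hdg}$ if $u=t=0$ at $s$, and $\omega_x^{\dR}$ if not.
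\end{proof}

\section{Fibers over a local complete intersection} \label{sec:lci}

We next extend Corollary~\ref{C:gauge fibers} to the singular case.

\setcounter{theorem}{0}
\begin{hypothesis}
Throughout \S\ref{sec:lci}, assume (L) and let $M$ be a perfect $F$-gauge. Let $E$ generate the Hodge-Tate ideal of $A = \Delta_S$, and let $\Lambda$ be the $p$-adic completion of $A[1/E]$.
\end{hypothesis}

The ring $A/E$ is $p$-completely flat over $S$, hence $p$-torsion-free. It follows that $(p,E)$ is a regular sequence in $A$. So $\Lambda$ is $p$-torsion-free and $A \to \Lambda$ is injective.

\subsection{The \'etale locus}

\begin{lemma} \label{L:valuation}
Let $s$ be a prime of $A$ not containing $(p,E)$. Then there is a map from $A/s$ to a complete valuation ring $O$ of rank $1$ in which $p$ and $E$ are topologically nilpotent and not both zero.
\end{lemma}
\begin{proof}
Since $(p,E)$ lies in the Jacobson radical, $A/s$ embeds in a valuation ring $V$ in which $(p,E)$ generates a nonzero proper ideal $(\varpi)$. Localize $V/\bigcap_n \varpi^n V$ at the radical of $\varpi$, and complete.
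\end{proof}

For a perfect complex, the locus where the fiber has $\dim H^i \geq j$ is defined by a finitely generated ideal, formed from the minors of the direct sum of the two adjacent differentials. This ideal depends only on the quasi-isomorphism class and commutes with base change. Write $\ga_{i,j} \subseteq A$ for these ideals in the case of $\underline{M}(A)$.

\begin{lemma} \label{L:etale}
Each ideal $\ga_{i,j} \Lambda$ is zero or generated by a power of $p$.
\end{lemma}
\begin{proof}
By \cite[Corollary~3.7]{bs}, $\underline{M}$ determines a lisse complex of $\Zp$-sheaves on $X_\eta$. For $F$ complete and algebraically closed, a continuous map $A/p \to \calO_F$ not killing $E$ determines a geometric point of $X_\eta$. The stalk at this point, tensored with $W(F)$, is $\underline{M}(A) \otimes_A W(F)$. Since $X_\eta$ is connected, all stalks are isomorphic. Hence $\ga_{i,j} W(F) = p^a W(F)$ for some $0 \leq a \leq \infty$ independent of the point.

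The ideal $\ga = \ga_{i,j} \Lambda$ satisfies $\varphi(\ga) \Lambda = \ga$. Its image in $\Lambda/p$ is thus finitely generated and equal to its square, so it is generated by an idempotent. By Lemma~\ref{L:valuation}, each nonempty open and closed subset of $\Spec \Lambda/p$ contains a point as above. So $\ga = \Lambda$ if $a=0$, and $\ga \subseteq p\Lambda$ otherwise. In the latter case we repeat the argument with $p^{-1} \ga$. We conclude that $\ga = p^a \Lambda$.
\end{proof}

Let $d_i$ be the largest $j$ with $\ga_{i,j} \Lambda = 0$, and put $d = \sum_i d_i$.

\begin{lemma} \label{L:bounds}
The following statements hold.
\begin{enumerate}
\item[(a)] We have $d_M \geq d$ on $\Spec B$.
\item[(b)] We have $\dim \omega^{\crys}_x(M) = d$ for every closed point $x$.
\item[(c)] We have $d_M = d$ on $\Spec (B/t)[1/p]$, and $d_{\underline{M}} = d$ on $\Spec (A/E)[1/p]$.
\end{enumerate}
\end{lemma}
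\begin{proof}
Since $A \to \Lambda$ is injective, $\ga_{i,d_i} = 0$. This gives (a) on $\Spec B[1/t] = \Spec A[t^{\pm}]$, which is dense in $\Spec B$, and hence everywhere by semicontinuity.

Pull back $M$ along a classical point $\Spf \calO_L \to X$, and apply Proposition~\ref{P:rational} to the regular formal scheme $\Spf \calO_L$. It shows that three complexes have the same dimension: the crystalline fiber at the closed point, the sum $\bigoplus_w H_w(M|_{\calT}) \otimes L$, and $\underline{M}(\Ainf) \otimes W(C^\flat)[1/p]$. The last has dimension $d$. Since $X$ is flat, every closed point lifts to a classical point, so (b) follows.

It also follows that all fibers of $\bigoplus_w H_w(M|_{\calT})$ over $\Spec S[1/p]$ have dimension $d$, because this complex is pulled back from $X$. The filtration of Lemma~\ref{L:weights} now gives $d_M \leq d$ on $\Spec (B/t)[1/p]$. With (a), this gives the first part of (c). The second part follows because $j_{\HT}$ exhibits $\underline{M}(A)/E$ as a base change of $M/t$.
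\end{proof}

\subsection{Contraction by Frobenius}

\begin{lemma} \label{L:contraction}
Let $O$ be a complete valuation ring of rank $1$ and mixed characteristic, and let $s: A \to O$ be continuous. Then $d_{\underline{M}}(s \circ \varphi^n) = d$ for all large $n$.
\end{lemma}
\begin{proof}
For a $p$-complete $p$-torsion-free ring $D$, the Witt vector Frobenius induces a map $D/p \to W(D)/p$. Using the Cartier-Witt divisor $(p)$, we get a map $\gamma: X(D/p) \to X^\Delta(D)$, functorial in $D$. From the definitions, $\gamma$ intertwines the Frobenius of $D/p$ with $\varphi$. Moreover, $\varphi$ takes any point with divisor $(p)$ into the image of $\gamma$.

Write $\tilde{s}(E) = [e] + V(a)$, where $e$ is topologically nilpotent and $a$ is a unit. Its $n$-th Frobenius is $[e^{p^n}] + p F^{n-1}(a)$. By Lemma~\ref{L:ghost}, this is $p$ times a unit once $e^{p^n} \in p^2 O$. Hence for large $n$, the image of $s \circ \varphi^n$ in $X^\Delta(O)$ is $\gamma(z)$ for some $z \in X(O/p)$.

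The point $z$ lies in an affine open $\Spf W\langle T_1,\dots,T_r \rangle/(f_1,\dots,f_m)$ of $X$. Let $D$ be the $p$-adic completion of $W\langle T_1, \dots, T_r \rangle[f_1/p, \dots, f_m/p]$, with its tautological point $z_D \in X(D/p)$. Lifting the coordinates of $z$ gives a map $D \to O$ taking $z_D$ to $z$. It thus suffices to show that the fibers of $\gamma(z_D)^* \underline{M}$ over the affinoid algebra $D[1/p]$ have dimension $d$, which we may check at closed points.

We may therefore assume that $O = \calO_L$ with $L$ finite over $W[1/p]$. Applying $\varphi$ to $\gamma(z)$ does not change the dimension of the fiber over $L$, because $\varphi^* \underline{M}$ and $\underline{M}$ agree away from $I = (p)$. A large Frobenius twist of $z$ factors through the residue field of $\calO_L$. For such a point the fiber is a scalar extension of some $\omega_x^{\crys}(M)$, so Lemma~\ref{L:bounds}(b) applies.
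\end{proof}

\begin{prop} \label{P:lci}
Corollary~\ref{C:gauge fibers} also holds under (L).
\end{prop}
\begin{proof}
We first show that $d_M = d$ on $\Spec B[1/p]$. By Lemma~\ref{L:bounds}, it suffices to show for each $i$ that $V(\ga) \subseteq V(p)$ in $\Spec A$, where $\ga = \ga_{i,d_i+1}$. Suppose that $s_0 \in V(\ga)$ does not contain $p$. By Lemma~\ref{L:bounds}(c), it does not contain $E$.

By Lemma~\ref{L:etale}, $\ga \Lambda = p^a \Lambda$ with $a$ finite. Reducing modulo $p^{a+1}$, we see that $\ga A[1/E]$ contains an element $p^a(1+pb)$. Thus $1+pb$ vanishes at $s_0$, and so $s_0$ has no specialization in $\Spec (A/p)[1/E]$. The map $s: A \to O$ given by Lemma~\ref{L:valuation} therefore has $s(p) \neq 0$, and $d_{\underline{M}}(s) > d$. By Lemma~\ref{L:bounds}(c) again, $s(E) \neq 0$, whence $d_{\underline{M}}(s \circ \varphi) = d_{\underline{M}}(s) > d$. By induction $d_{\underline{M}}(s \circ \varphi^n) > d$ for all $n$, contradicting Lemma~\ref{L:contraction}.

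Next let $s \in \Spec B$ contain $p$ but not $E$. Then $t \neq 0$ at $s$, since $E$ is nilpotent in $B/(p,t)$. By Lemma~\ref{L:etale}, $d_{\underline{M}}$ is constant on $\Spec \Lambda/p$. Its value is $\dim \omega^{\et}_y(M)$ for every $y$, as each $\calO_C$-point of $X$ lifts to $S$.

Finally, a prime containing $(p,E)$ gives a point of $X^{\calN}$ over a perfect field $\kappa$. The ring stack defining $X^{\calN}$ takes the value $\kappa$ at each $\kappa$-point of $\Zp^{\calN}$. So this point factors through $\kappa^{\calN} \to X^{\calN}$ for some map $\Spec \kappa \to X$, with image $x$. We may then take $\omega^{\dR}_x$ or $\omega_x^{\Hdg}$ as before.
\end{proof}

\section{Thick tensor ideals}

We conclude by deducing the nilpotence theorem and the two classifications.

\setcounter{theorem}{0}
\begin{hypothesis}
Throughout this section, let $\calC$ be either $\Perf(X^{\Syn})$ under (R) or (L), or $\Perf(X^\Delta)$ under (R). Write $\langle N \rangle$ for the thick tensor ideal generated by $N \in \calC$.
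\end{hypothesis}

\subsection{The nilpotence theorem}

\begin{theorem} \label{T:nilpotence}
Let $f: N \to N'$ be a morphism and $M$ an object of $\calC$. Then $f^{\otimes n} \otimes M = 0$ for some $n>0$ if and only if $\omega(f) = 0$ for every fiber functor $\omega$ with $\omega(M) \neq 0$.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, let $s$ be a prime of the covering ring. There is a fiber functor $\omega$ with $d_Q(s) = \dim \omega(Q)$ for each of the four objects $Q = M, N, N', \mathrm{cone}(f)$. For $F$-gauges this is Corollary~\ref{C:gauge fibers} or Proposition~\ref{P:lci}. For crystals it follows from Corollary~\ref{C:crystal fibers} and Lemma~\ref{L:divisors}, since a nonempty constructible subset of $\Spec R[1/p]$ contains a classical point.

A map of perfect complexes over a field vanishes exactly when the dimension of its cone is the sum of the dimensions of its source and target. So if $d_M(s) > 0$, then $\omega(f) = 0$ and hence $f \otimes \kappa(s) = 0$. Now apply Proposition~\ref{P:cover nilpotence}.
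\end{proof}

\begin{cor} \label{C:generation}
We have $M \in \langle N \rangle$ if and only if every fiber functor killing $N$ also kills $M$.
\end{cor}
\begin{proof}
Necessity is clear. For the converse we use Hopkins's argument, as in \cite[\S 3]{thomason}. Let $f: Q \to \calO$ be the fiber of the coevaluation map $\calO \to N \otimes N^\vee$. Then $\omega(f) = 0$ whenever $\omega(N) \neq 0$, so some $f^{\otimes n} \otimes M$ vanishes by Theorem~\ref{T:nilpotence}. Hence $M$ is a summand of $\mathrm{cone}(f^{\otimes n}) \otimes M$, which lies in $\langle \mathrm{cone}(f) \rangle \subseteq \langle N \rangle$.
\end{proof}

\subsection{The case of \texorpdfstring{$F$}{F}-gauges}

\begin{defn}
Let $\calS(X)$ be the set $\{\xi_{\crys}, \xi_{\et}\} \sqcup (|X| \times \{\dR, \Hdg\})$, with $\xi_{\et}$ omitted if $p=0$ on $X$. Its closed subsets are declared to be $\calS(X)$, $\calS(X) \setminus \{\xi_{\crys}\}$, and the sets
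\[
[Z,Z'] = (Z \times \{\dR\}) \cup (Z' \times \{\Hdg\}) \qquad (Z \subseteq Z' \text{ closed in } |X|).
\]
This is a noetherian sober space. The \emph{support} $\supp(M) \subseteq \calS(X)$ of a perfect $F$-gauge is the set of points whose fiber functors do not kill $M$. It is well defined by Corollary~\ref{C:gauge fibers} and Proposition~\ref{P:lci}.
\end{defn}

\begin{lemma} \label{L:supports}
The supports of perfect $F$-gauges are exactly the closed subsets of $\calS(X)$.
\end{lemma}
\begin{proof}
We first show that $\supp(M)$ is closed. If it contains $\xi_{\crys}$, then $d_M > 0$ on all of $\Spec B$, by irreducibility of the charts or by Lemma~\ref{L:bounds}. So $\supp(M) = \calS(X)$. In any case, the loci $Z,Z' \subseteq |X|$ where the de Rham and Hodge fibers are nonzero are closed, by semicontinuity on the cover. We have $Z \subseteq Z'$ by semicontinuity on $\Spec k_x[u,t]/(ut)$. If $\xi_{\et} \in \supp(M)$, lift a closed point $x$ to a point $\Spf \calO_L \to X$. Semicontinuity on a chart of $\calO_L$ shows that $x \in Z$. Hence $Z = |X|$ in this case.

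For the converse we may assume (R), since under (L) we can pull back from $Y$. The objects $\calO$ and $\calO/p$ have supports $\calS(X)$ and $\calS(X) \setminus \{\xi_{\crys}\}$. Taking direct sums, it remains to realize $[Z,Z]$ and $[\emptyset, Z]$ for each reduced closed subscheme $Z$ of the special fiber.

Let $\calG$ be the pullback of $\calO_Z$ to $X^{\HT}$, viewed as a coherent torsion sheaf on $X^\Delta$. The sheaf $j_{\dR *} \calG \oplus j_{\HT *} \calG$ restricts to $\calG$ on both open copies of $X^\Delta$. By Lemma~\ref{L:union}, so does some coherent subsheaf. This subsheaf is a perfect $F$-gauge with support $[Z,Z]$.

Let $\calG'$ be the pullback of $\calO_Z$ to $\calT$. On a chart, the inclusion $\calG' \subseteq j_{\HT *} j_{\HT}^* \calG'$ is $\calO_Z[u] \subseteq \calO_Z[u^{\pm}]$. By Lemma~\ref{L:union}, there is an intermediate coherent sheaf $\calG''$ containing $u^{-1}$ on each chart. Then $\calG''/\calG'$ restricts to zero on both open copies of $X^\Delta$. It is thus a perfect $F$-gauge, and its support is $[\emptyset, Z]$.
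\end{proof}

\begin{theorem} \label{T:gauges}
Under (R) or (L), the map $\Sigma \mapsto \{M: \supp(M) \subseteq \Sigma\}$ is a bijection from the specialization-closed subsets of $\calS(X)$ to the thick tensor ideals of $\Perf(X^{\Syn})$. The Balmer spectrum of $\Perf(X^{\Syn})$ is homeomorphic to $\calS(X)$.
\end{theorem}
\begin{proof}
The map is injective by Lemma~\ref{L:supports}. Given a thick tensor ideal, let $\Sigma$ be the union of the supports of its members. If $\supp(M) \subseteq \Sigma$, then the finitely many generic points of $\supp(M)$ lie in the support of a single member $N$. By Corollary~\ref{C:generation}, $M \in \langle N \rangle$. This proves surjectivity. Thus $(\calS(X), \supp)$ is a classifying support datum, and so is the spectrum \cite[Theorem~5.2]{balmer}.
\end{proof}

\begin{example}
For $K$ finite over $W[1/p]$, the category $\Perf(\calO_K^{\Syn})$ has exactly five thick tensor ideals:
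\[
0 \subset \ker(\omega^{\dR}) \subset \ker(\omega^{\et}) \subset \ker(\omega^{\crys}) \subset \Perf(\calO_K^{\Syn}).
\]
In general, the spectrum has Krull dimension $\dim |X| + 3$ if $X$ is flat, and $\dim |X| + 2$ otherwise.
\end{example}

\begin{cor} \label{C:conservative}
Let $\Phi$ be an exact tensor functor from $\Perf(X^{\Syn})$ to a nonzero tensor triangulated category in which $p$ is invertible. Then $\Phi(M) = 0$ if and only if $M$ is killed by a power of $p$.
\end{cor}
\begin{proof}
Sufficiency is clear. If $\Phi(M) = 0$, then $\langle M \rangle$ is a proper ideal, so $\xi_{\crys} \notin \supp(M)$. Apply Theorem~\ref{T:nilpotence} to $p: \calO \to \calO$.
\end{proof}

\begin{remark}
We do not determine the spectrum for arbitrary singular $X$. Without the complete intersection hypothesis, the map $A \to \Lambda$ of \S\ref{sec:lci} need not be injective. If $X_\eta$ is disconnected, the \'etale fibers on different components must be distinguished.
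\end{remark}

\subsection{The case of crystals}

\begin{defn}
Assume (R), and let $M$ be a perfect crystal with $\omega^{\crys}(M) = 0$. Its \emph{type} is the triple $(e, Z, (Z_n)_{n \geq 0})$ defined as follows. We put $e=1$ if the fibers $\omega_y^{\et}(M)$ exist and are nonzero, and $e=0$ otherwise. The set $Z \subseteq |X|$ consists of those $x$ with $\omega_x^{\dR}(M) \neq 0$. The set $Z_n$ consists of the classical points $y$ of $X_\eta$ with $\omega_{y,n}(M) \neq 0$. We order types componentwise.
\end{defn}

\begin{theorem} \label{T:crystals}
Under (R), the following statements hold for perfect crystals.
\begin{enumerate}
\item[(a)] If $\omega^{\crys}(N) \neq 0$, then $\langle N \rangle = \Perf(X^\Delta)$. Otherwise, $M \in \langle N \rangle$ if and only if $\omega^{\crys}(M) = 0$ and the type of $M$ is at most that of $N$.
\item[(b)] A triple $(e,Z,(Z_n))$ is a type if and only if it satisfies the following conditions.
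\begin{enumerate}
\item[(i)] The set $Z$ is closed. If $e=1$, then $X$ is flat and $Z = |X|$.
\item[(ii)] Each $Z_n$ is Zariski closed in $X_\eta$ and specializes into $Z$.
\item[(iii)] Only finitely many $Z_n$ are nonempty.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
If $\omega^{\crys}(N) \neq 0$, then $d_N > 0$ everywhere on each chart, so no fiber of $N$ vanishes. Hence (a) follows from Corollary~\ref{C:generation}.

If $\omega^{\crys}(M) = 0$, then the support of $M(\gS)$ is a closed set missing $U$, so it meets only finitely many $V_n$. The conditions in (b) then follow from Lemma~\ref{L:divisors}, Corollary~\ref{C:crystal fibers}, and semicontinuity.

Conversely, for a closed formal subscheme $X' \subseteq X$, let $\calG_{X'}$ be the pullback of $\calO_{X'}$ to $X^{\HT}$, pushed forward to $X^\Delta$. It is a perfect crystal. On a chart, the support of $\varphi^{n*} \calG_{X'}$ is the preimage under $\varphi^n$ of the closed subset of $\Spec R$ defined by $X'$. Its type thus has $e=0$, $Z = |X'|$, $Z_n = X'_\eta$, and $Z_m = \emptyset$ for $m \neq n$. For $X$ flat, $\calO/p$ has type $(1, |X|, (\emptyset)_n)$. Taking $X'$ to be $Z$ or the closure of $Z_n$, we realize every triple in (b) by a direct sum of such objects.
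\end{proof}

\begin{example}
Every thick tensor ideal is a filtered union of ideals $\langle N \rangle$, so Theorem~\ref{T:crystals} determines them all. For $X = \Spf \calO_K$, the spectrum of $\Perf(X^\Delta)$ has a generic point $\ker(\omega^{\crys})$ and a closed point $\ker(\omega^{\dR})$. Between these lie the pairwise incomparable points $\ker(\omega^{\et})$ and $\ker(\omega_{y,n})$ for $n \geq 0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{balmer} P. Balmer, The spectrum of prime ideals in tensor triangulated categories, \textit{J. reine angew. Math.} \textbf{588} (2005), 149--168.

\bibitem{balmer-gallauer} P. Balmer and M. Gallauer, Three real Artin-Tate motives, \textit{Adv. Math.} \textbf{406} (2022).

\bibitem{bhn} T. Barthel, D. Heard, and N. Naumann, On conjectures of Hovey-Strickland and Chai, \textit{Selecta Math.} \textbf{28} (2022).

\bibitem{bhatt} B. Bhatt, \textit{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

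\bibitem{bl1} B. Bhatt and J. Lurie, Absolute prismatic cohomology, arXiv:2201.06120.

\bibitem{bl2} B. Bhatt and J. Lurie, The prismatization of $p$-adic formal schemes, arXiv:2201.06124.

\bibitem{bms} B. Bhatt, M. Morrow, and P. Scholze, Integral $p$-adic Hodge theory, \textit{Publ. Math. IH\'ES} \textbf{128} (2018), 219--397.

\bibitem{bs} B. Bhatt and P. Scholze, Prismatic $F$-crystals and crystalline Galois representations, \textit{Camb. J. Math.} \textbf{11} (2023), 507--562.

\bibitem{dejong} A.J. de Jong, Crystalline Dieudonn\'e module theory via formal and rigid geometry, \textit{Publ. Math. IH\'ES} \textbf{82} (1995), 5--96.

\bibitem{drinfeld} V. Drinfeld, Prismatization, \textit{Selecta Math.} \textbf{30} (2024).

\bibitem{gallauer} M. Gallauer, Tensor triangular geometry of filtered modules, \textit{Algebra Number Theory} \textbf{12} (2018), 1975--2003.

\bibitem{gardner-madapusi} Z. Gardner and K. Madapusi, An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups, arXiv:2412.10226.

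\bibitem{guo-li} H. Guo and S. Li, Frobenius height of prismatic cohomology with coefficients, arXiv:2309.06663.

\bibitem{hall} J. Hall, The Balmer spectrum of a tame stack, \textit{Ann. K-Theory} \textbf{1} (2016), 259--274.

\bibitem{hopkins-smith} M.J. Hopkins and J.H. Smith, Nilpotence and stable homotopy theory II, \textit{Ann. of Math.} \textbf{148} (1998), 1--49.

\bibitem{kedlaya-liu} K.S. Kedlaya and R. Liu, Relative $p$-adic Hodge theory, II: Imperfect period rings, arXiv:1602.06899.

\bibitem{ma} C. Ma, Invariant primes in Lubin-Tate space and Hovey-Strickland at every height, arXiv:2610.10072.

\bibitem{mathew} A. Mathew, A thick subcategory theorem for modules over certain ring spectra, \textit{Geom. Topol.} \textbf{19} (2015), 2359--2392.

\bibitem{tate} J. Tate, $p$-divisible groups, in \textit{Proceedings of a Conference on Local Fields (Driebergen, 1966)}, Springer, 1967, 158--183.

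\bibitem{thomason} R.W. Thomason, The classification of triangulated subcategories, \textit{Compositio Math.} \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
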